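# Equation of state of a high-dimensional hard-sphere fluid. Percus–Yevick theory at all densities and convergence of the virial series

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Percus–Yevick equation of state of hard spheres is obtained in the limit of high dimensionality $d$, through both the virial and the compressibility routes, for every scaled density $\widehat\rho=2\eta^{1/d}<2$, where $\eta$ is the packing fraction. Below $\widehat\rho=\sqrt{e/2}$ both routes reduce to the second virial approximation. Above that value no spinodal appears. Instead, the two pressures grow with different exponential rates, which are given explicitly. It is also proved that, for all large $d$, the virial series is governed by a single singularity, at the negative density where the inverse compressibility vanishes. The radius of convergence, its leading correction and the large-order behavior of the virial coefficients are derived.

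## I. Introduction

Fluids of hard hyperspheres allow the approximations of liquid-state theory to be followed as the dimensionality $d$ grows. Their equation of state (EOS) is usually written as

$$Z\equiv\frac{p}{\rho k_BT}=1+\sum_{n\ge2}B_n\rho^{n-1}=1+\sum_{n\ge2}b_n\eta^{n-1},\tag{1}$$

where $p$ is the pressure, $\rho$ the number density, $T$ the temperature and $\eta$ the packing fraction. We take the sphere diameter as the unit of length. The unit ball $\mathcal B$ has volume $V=\pi^{d/2}/\Gamma(1+d/2)=2B_2$. The scaled density per dimension $\widehat\rho$ is defined by

$$\widehat\rho^{\,d}=\rho V=2^d\eta ,$$

so that $\eta=1$ corresponds to $\widehat\rho=2$.

### A. The high-dimensional scenario

By summing ring diagrams, Frisch and Percus [1] arrived at three predictions for $d\to\infty$:

- The series (1) eventually alternates and converges for $\widehat\rho<1$.
- The truncation $Z\approx1+B_2\rho$ nevertheless holds up to $\widehat\rho_0=\sqrt{e/2}$.
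- A spinodal appears at $\widehat\rho_0$.

Parisi and Slanina [2] solved simplified hypernetted-chain equations below $\widehat\rho_0$ and found no solution above it. Parisi and Zamponi [3] noted that it was unclear whether solutions cease to exist there or merely become more complicated.

### B. Percus–Yevick theory

Let $h=g-1$ and $c$ be the total and direct correlation functions, and let a tilde denote the Fourier transform. The Percus–Yevick (PY) equation reads

$$S\equiv1+\rho\widetilde h=\frac1{1-\rho\widetilde c},\qquad h=-1\ \ (r<1),\qquad c=0\ \ (r>1).\tag{2}$$

We call a solution *physical* if $c$ is real, radial and square integrable, and $1-\rho\widetilde c(q)>0$ for all $q$. With $g_c=g(1^+)$ and $\chi=S(0)$, the virial and compressibility routes are

$$Z_v=1+B_2\rho g_c,\qquad \frac{\partial(\rho Z_c)}{\partial\rho}=\chi^{-1}.\tag{3}$$

For odd $d$, Eq. (2) reduces to algebraic equations [4,5]. Robles, López de Haro and Santos [6] solved the case $d=7$. They found that a branch point on the negative real axis limits the virial series, and suggested that $\widehat\rho_{\rm conv}\to1$ as $d\to\infty$.

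Later work proceeded one dimension at a time. Rohrmann and Santos [7] gave another formulation for odd $d$. Rohrmann *et al.* [8] computed the radius of convergence $\eta_{\rm conv}$ for odd $d\le13$, revising the value for $d=7$, and observed that $2^d\eta_{\rm conv}$ seems to approach 1 from above. Adda-Bedia *et al.* [9] obtained numerical estimates for $d=4,6,8$. Numerical solutions in higher dimensions are used in Refs. [10,11]. We know of no published proof of these trends, and of no determination of the limiting EOS above $\widehat\rho_0$.

### C. Aim of the paper

Our aim is twofold. First, we determine the PY equation of state for $d\to\infty$ in the whole range $0<\widehat\rho<2$. Second, we prove the behavior of the virial series suggested in Refs. [6,8,9] for all sufficiently large $d$, even or odd.

The EOS is presented in Sec. II and the virial series in Sec. III. Section IV discusses the results and their limits. The proofs are given in three Appendices.

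## II. Equation of state

### A. Variational form of the PY equation

Let $\mathcal U$ be the space of Fourier transforms $u$ of real, radial, square-integrable functions $\check u$ that vanish outside $\mathcal B$. Write $\int_q=(2\pi)^{-d}\int d^dq$, and set $\psi(u)=u-\ln(1+u)$, with $\psi=+\infty$ for $u\le-1$. Define

$$P(\rho)=\sup_{u\in\mathcal U}\mathcal F_\rho[u],\qquad \mathcal F_\rho[u]=\rho u(0)-\Psi[u],\qquad\Psi[u]=\int_q\psi(u).\tag{4}$$

This is the classical variational principle of the mean spherical and optimized random-phase approximations [12,13]. Appendix A proves the following form of it.

*If $P(\rho')<\infty$, then for $0\le\rho<\rho'$ Eq. (2) has exactly one physical solution. It is analytic in $\rho$, and $u=-\rho\widetilde c$ is the maximizer in Eq. (4). Moreover $g_c>0$ and*

$$Z_c=1+\frac P\rho,\qquad \frac{\partial Z_c}{\partial\rho}=B_2g_c^2 .\tag{5}$$

The physical solution is thus the analytic continuation of the density expansion, which is the root selected in Refs. [4–8].

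We claim no priority for Eq. (5). As a check, it implies $3B_4^{(c)}=2B_4^{(v)}+B_3^2/B_2$. The seven-dimensional values $B_3/B_2^2=0.2822266$ and $B_4^{(v)}/B_2^3=-0.0074997$ then give $B_4^{(c)}/B_2^3=0.0215508$, as tabulated in Ref. [6].

### B. The limit of high dimensionality

For $0\le\theta<\pi/2$ put

$$a=1+\frac{2\theta}\pi,\qquad \xi=\frac a{\cos\theta},$$

$$R(\theta)=\sqrt{\frac e2}\;a\,\exp\left[-\frac\theta\pi+\int_0^\theta\Big(\frac12-\frac\phi\pi\Big)\tan\phi\,d\phi\right].\tag{6}$$

Differentiation gives

$$\frac{d\ln R}{d\ln\xi}=\frac12-\frac\theta\pi .\tag{7}$$

Since $\int_0^{\pi/2}(\pi/2-\phi)\tan\phi\,d\phi=(\pi/2)\ln2$, the function $R$ increases from $\widehat\rho_0$ to 2.

**Result 1.** *Fix $0<\widehat\rho<2$. For all sufficiently large $d$, the physical solution exists, is unique, and is analytic in the density up to $\widehat\rho$.*

*(a) If $\widehat\rho<\widehat\rho_0$, there is a $\gamma>0$ such that*

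$$Z_v-1=B_2\rho\,[1+O(e^{-\gamma d})],\qquad Z_c-1=B_2\rho\,[1+O(e^{-\gamma d})].\tag{8}$$

*(b) If $\widehat\rho>\widehat\rho_0$, define $\theta$ by $R(\theta)=\widehat\rho$. Then*

$$\ln Z_v=\frac d2\ln\frac{e\xi}2+O(\ln d),\qquad \ln Z_c=d\ln\frac{e\xi}{2\widehat\rho}+O(\ln d).\tag{9}$$

*The errors in Eq. (9) are uniform on compact subsets of $(\widehat\rho_0,2)$.*

The proof is in Appendix B. It rests on the fact that $\psi$ is quadratic for small $u$ and linear for large $u$. In the extremal problem the crossover between these regimes occurs at the wavenumber $q=\xi d/2$. This crossover affects the leading behavior only when $\widehat\rho>\widehat\rho_0$.

According to Eq. (9), both $g_c$ and $Z_c/Z_v$ equal $(e\xi/2\widehat\rho^{\,2})^{d/2}$ up to powers of $d$. Expanding Eq. (7) just above the threshold, we get

$$\lim_{d\to\infty}\frac{\ln g_c}d=\ln^2\frac{\widehat\rho}{\widehat\rho_0}+O\Big(\ln^3\frac{\widehat\rho}{\widehat\rho_0}\Big).$$

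The limiting exponents are therefore continuous at $\widehat\rho_0$ together with their first derivatives, while their second derivatives jump. At the other end, $\xi\sim2/[\pi\ln(2/\widehat\rho)]$ as $\widehat\rho\to2$.

## III. Virial series

The coefficients given by the two routes are denoted by $b_n^{(v)}$ and $b_n^{(c)}$.

**Result 2.** *There is a $d_0$ such that the following holds for every $d\ge d_0$. Both virial series have the same radius of convergence, and*

$$2^d\eta_{\rm conv}=1+\frac{3B_3}{4B_2^2}+O\big((16/27)^{d/2}\big).\tag{10}$$

*The only singularity on the circle of convergence is $\eta_s=-\eta_{\rm conv}$, and $\chi^{-1}$ vanishes there. As $n\to\infty$,*

$$b_n^{(c)}\sim C_d\,(-1)^{n+1}n^{-d/2-1}\eta_{\rm conv}^{-n},\qquad \frac{b_n^{(v)}}{b_n^{(c)}}\sim\frac n{2g_s},\tag{11}$$

*where $C_d>0$ and $g_s=g_c(\eta_s)=1+O((3/4)^{d/2})$.*

The proof is in Appendix C. The ratio $B_3/B_2^2$ is positive and of order $d^{-1/2}(3/4)^{d/2}$, so it dominates the error in Eq. (10). Hence $2^d\eta_{\rm conv}$ tends to 1 from above, as the data of Ref. [8] suggested.

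Although $d=5$ is not covered by the proof, it offers a check of Eq. (11). The closed-form solution [4] gives $g_s\simeq0.646$ at the branch point, so $1/(2g_s)\simeq0.77$. This is the slope of $b_n^{(v)}/b_n^{(c)}$ against $n$ reported in Ref. [6].

## IV. Discussion

Within the PY theory, the first two predictions of Frisch and Percus are now established. The series eventually alternates, $\widehat\rho_{\rm conv}\to1$, and the second virial term dominates up to $\widehat\rho_0$.

The third prediction does not hold in this theory. The structure factor remains finite beyond $\widehat\rho_0$ in every large dimension. What happens at that density is that the limiting EOS becomes nonanalytic and the two routes separate exponentially. The only spinodal we find lies at negative density, and it is the branch point that limits the virial series.

Three limitations should be stated. We have not computed $d_0$, nor the powers of $d$ left open in Eq. (9). We do not claim that $g(r)\ge0$ at all distances, a property the PY solution is known to lose at high density [14]. Finally, the results concern the PY equation: the true fluid is expected to form a glass before $\widehat\rho_0$ is reached [3].

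## Appendix A: The variational principle

Write $\|u\|^2=\int_qu^2$. Every $u\in\mathcal U$ is an even entire function of the wavenumber $q$, tends to zero at real infinity, and satisfies

$$|u(q)|\le V^{1/2}\|u\|\,e^{|{\rm Im}\,q|}.\tag{A1}$$

With $M(u)=\min(|u|,u^2)$, we have

$$\psi(u)\ge M(u)/4\quad\text{for all }u,\qquad \psi(u)\le\min(u,u^2/2)\quad\text{for }u\ge0.\tag{A2}$$

### 1. The maximizer

Let $0<\rho<\rho'$. If $\mathcal F_\rho[u]\ge0$, then $(\rho'/\rho-1)\Psi[u]\le P(\rho')$. Split $u$ into the parts where $|u|>1$ and $|u|\le1$. Since $\check u$ is supported in $\mathcal B$, Eq. (A2) gives

$$\|u\|\le4V^{1/2}\Psi+2\Psi^{1/2}.$$

A maximizing sequence therefore has a weakly convergent subsequence, which also converges pointwise in $q$. By Fatou's lemma its limit $u$ is a maximizer, and $u\ge-1$.

A small multiple of a nonnegative trial function shows that $P>0$, so $u(0)>0$. Suppose that $u(q_0)=-1$ for some $q_0>0$. Then $1+u=O((q-q_0)^2)$. Choose $w\in\mathcal U$ with $w\ge0$ and $w(q_0)>0$, for instance the squared transform of a small ball. The right derivative of $\Psi[u+\epsilon w]$ at $\epsilon=0$ is $\int_qwu/(1+u)=-\infty$, which contradicts maximality.

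Thus $1+u$ is bounded away from zero. Define $c$ by $u=-\rho\widetilde c$, and $h$ by the first relation in Eq. (2). For any bounded, square-integrable $w$ with small $\sup|w|$ and compactly supported $\check w$,

$$\mathcal F_\rho[u+w]-\mathcal F_\rho[u]=\rho\int(1+h)\check w\,d^dr-\frac12\int_qS^2w^2+O(\|w\|^2\sup|w|).\tag{A3}$$

Stationarity in $\mathcal U$ is exactly the condition $h=-1$ in $\mathcal B$. Conversely, a physical solution is a stationary point of a strictly concave functional, so it is the unique maximizer.

The second variation in Eq. (A3) is coercive. The analytic implicit function theorem then gives analyticity in $\rho$, including at $\rho=0$. Finally, $P'=u(0)=\chi^{-1}-1$ and $P(0)=0$, which is the first relation in Eq. (5).

### 2. Relation between the routes

The transform of $\rho(h-c)$ is the integrable function $u^2/(1+u)$. Hence $h-c$ is continuous and $g_c=-c(1^-)$. It also follows that $g_c$ is continuous in $\rho$ and tends to 1 as $\rho\to0$.

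If $\mathcal B$ is replaced by a ball of radius $\sigma$, the supremum (4) becomes $\sigma^{-d}P(\rho\sigma^d)$. We bound this from below by Eq. (A3), with

- $\check w=\rho g_c$ on the shell $1<r<\sigma$ if $\sigma>1$;
- $\check w=\rho c$ on the shell $\sigma<r<1$ if $\sigma<1$.

If the shell has volume $s$, then $\sup|w|$ and $\|w\|^2$ are $O(s)$. Since $S^2-1$ is square integrable, $\int_q(S^2-1)w^2=O(s^{3/2})$. In both cases we obtain

$$\sigma^{-d}P(\rho\sigma^d)\ge P(\rho)+\tfrac12\rho^2g_c^2V(\sigma^d-1)+o(\sigma-1).$$

The left side is differentiable at $\sigma=1$, so the slopes coincide:

$$\rho P'-P=B_2\rho^2g_c^2 .\tag{A4}$$

This is the second relation in Eq. (5). The left side of Eq. (A4) equals $\Psi[u]>0$, so $g_c$ never vanishes and remains positive.

## Appendix B: Proof of Result 1

Put $\nu=d/2$ and $q=\nu x$. For radial integrands,

$$\int_qf=A\int_0^\infty f\,x^{d-1}dx,\qquad A=dV\Big(\frac\nu{2\pi}\Big)^d\sim\frac{(e/2)^d}{\pi V}.$$

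Constants $C$ may change from line to line. They are independent of $d$ and uniform for $\theta$ in compact subsets of $(0,\pi/2)$. The method is that of potentials in an external field [15].

### 1. An auxiliary potential

The appropriate field is

$$W(x)=\max\Big\{\ln\frac\xi x,\ \frac12\ln\frac\xi x\Big\},\qquad\text{for which}\qquad M(e^{dW})=(\xi/x)^d .$$

Cut the complex plane along the real rays $|x|\ge a$. Let $\tau=\sqrt{a^2-z^2}$ with ${\rm Re}\,\tau>0$, let $y_0=a\tan\theta$, and define

$$G(z)=\frac{\tau-1}2-\frac1\pi\arctan\frac{y_0}\tau,\qquad U(z)=U_0+{\rm Re}\int_0^zG(\zeta)\frac{d\zeta}\zeta .$$

The choice of $a$ makes $G(0)=0$. The function $U$ is even, harmonic off the cuts and continuous everywhere. We fix $U_0$ by requiring $U(a)=W(a)$.

On the upper side of the cut $x>a$ we have $\tau=-iy$, with $y=\sqrt{x^2-a^2}$. There ${\rm Re}\,G=-1$ for $x<\xi$ and ${\rm Re}\,G=-\frac12$ for $x>\xi$. On $0<x<a$ we have $-1<G<0$. Comparing $xU'={\rm Re}\,G$ with $xW'$ gives

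$$U=W\quad(x\ge a),\qquad U\le\min(W,U_0)\quad(0<x<a).\tag{B1}$$

At infinity,

$$U(z)=\tfrac12|{\rm Im}\,z|-\tfrac12\ln|z|+O(1).\tag{B2}$$

The jump of the normal derivative of $U$ across the cut is $2\pi\mu$, where

$$\mu(x)=-\frac{{\rm Im}\,G}{\pi x}=\frac1{2\pi x}\left[y+\frac1\pi\ln\left|\frac{y+y_0}{y-y_0}\right|\right]>0 .$$

It follows that

$$U(z)=U_0+\int_a^\infty\ln|1-z^2/t^2|\,\mu(t)\,dt .\tag{B3}$$

Indeed, the right side minus the left side is even, harmonic in the plane, zero at the origin and bounded above by $C(1+|z|)$, so it vanishes.

To evaluate $U_0$, substitute $\tau=at$:

$$\int_0^aG\,\frac{dx}x=-\frac a2(1-\ln2)+\frac1\pi\int_0^1\Big[\theta-\arctan\frac{\tan\theta}t\Big]\frac{t\,dt}{1-t^2}.$$

The last integral vanishes at $\theta=0$, and its derivative with respect to $\theta$ is

$$\int_0^1\Big[\frac{\tan^2\theta}{t^2+\tan^2\theta}-\frac1{1+t}\Big]dt=\Big(\frac\pi2-\theta\Big)\tan\theta-\ln2 .$$

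Since $U_0=\ln(\xi/a)-\int_0^aG\,dx/x$, we find $(e\xi/2)e^{-U_0}=R(\theta)$. We shall use the two scales

$$K_\theta=A\xi^d\sim\frac{(e\xi/2)^d}{\pi V},\qquad \rho_\theta=K_\theta e^{-dU_0}\sim\frac{R(\theta)^d}{\pi V}.\tag{B4}$$

### 2. Upper bound

Let $u\in\mathcal U$ be nonzero. The even function $\ln|u(\nu z)|-dU(z)$ is subharmonic as a function of $\tau$ in the half-plane ${\rm Re}\,\tau>0$. By Eqs. (A1) and (B2) it is bounded above by a multiple of $\ln(2+|\tau|)$. It is therefore dominated by its Poisson integral. At $\tau=a$ this gives

$$\ln|u(0)|-dU_0\le\int_a^\infty\ln f\,d\omega ,$$

where

$$f=|u(\nu x)|e^{-dW(x)},\qquad d\omega=k(x)\frac{dx}x,\qquad k=\frac{2a}{\pi\sqrt{x^2-a^2}} .$$

The measure $\omega$ has unit mass. Since $M(st)\ge M(s)M(t)$, Eq. (A2) gives

$$\int_a^\infty M(f)\frac{dx}x\le\frac{4\Psi[u]}{K_\theta}.$$

Using $f\le1+M(f)$ and Jensen's inequality,

$$\int\ln f\,d\omega\le\int\ln(1+k)\,d\omega+\ln\int\frac{1+M(f)}{1+k}\,d\omega\le C+\ln\Big(1+\frac{4\Psi[u]}{K_\theta}\Big).$$

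Thus $u(0)\le Ce^{dU_0}(1+4\Psi[u]/K_\theta)$ for every $u\in\mathcal U$. After enlarging $C$, this gives

$$P(\rho_\theta/C)\le K_\theta .\tag{B5}$$

Since $R(\theta)\to2$ as $\theta\to\pi/2$, the existence statement of Result 1 follows from Appendix A.

### 3. Lower bound

We discretize Eq. (B3), using an estimate found in Koosis [16]. Let $n(t)=\nu\int_a^t\mu$, define $t_j$ by $n(t_j)=j$, and set

$$Q(z)=e^{\nu U_0}\prod_{j\ge1}(1-z^2/t_j^2).$$

For nonreal $z$ put $L(t)=\ln|1-z^2/t^2|$. Integration by parts gives

$$\ln|Q(z)|-\nu U(z)=\int_a^\infty(n-\lfloor n\rfloor)L'(t)\,dt .$$

If ${\rm Re}\,z^2\le0$, then $L$ is decreasing. Otherwise it decreases to the value $\ln|\sin(2\arg z)|$ and then increases to zero. The integral is at most the total increase of $L$, so

$$|Q(z)|\le e^{\nu U(z)}\max\{1,|{\rm Re}\,z/{\rm Im}\,z|\}.\tag{B6}$$

Let $Q_1=Q/(1-z^2/t_1^2)$, and note that $a\le t_1\le C$. For $x\ge0$ and $z=x+i/\nu$ we have three bounds:

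- $|Q_1(x)|\le|Q_1(z)|$, because all zeros are real.
- $|1-z^2/t_1^2|\ge(1+x)^2/(C\nu)$.
- $\nu U(z)\le\nu U(x)+C\ln d$, because $|G(z)/z|$ is bounded apart from logarithmic singularities at $\pm\xi$.

For a suitable $C$, the function $u(q)=d^{-C}Q_1(q/\nu)^2$ therefore satisfies

$$0\le u(\nu x)\le\frac{e^{dU(x)}}{(1+x)^2},\qquad u(0)=d^{-C}e^{dU_0}.$$

By Eq. (B1), $u$ is square integrable on $\mathbb R^d$. By Eqs. (B2) and (B6), it is an even entire function bounded by a polynomial times $e^{|{\rm Im}\,q|}$. The Paley–Wiener theorem then gives $u\in\mathcal U$.

From Eqs. (A2) and (B1),

$$\Psi[u]\le A\int_0^a\min\{(\xi/x)^d,e^{dU_0}\}\,x^{d-1}dx+A\int_a^\infty\frac{\xi^d\,dx}{x(1+x)^2}\le CK_\theta .$$

Inserting this trial function into Eq. (4), we obtain

$$P(d^C\rho_\theta)\ge K_\theta .\tag{B7}$$

### 4. Densities above the threshold

Let $R(\theta)=\widehat\rho$. A shift of $\theta$ by $O(d^{-1}\ln d)$ makes the argument of $P$ in either Eq. (B5) or Eq. (B7) equal to $\rho$. Such a shift changes $\ln K_\theta$ by $O(\ln d)$. Hence

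$$\ln P(\rho)=\ln K_\theta+O(\ln d).\tag{B8}$$

Together with Eqs. (5) and (B4), this proves the formula for $Z_c$.

For $Z_v$, put $D(\rho)=\rho P'-P$. Since $P$ is convex, $D$ is increasing and $D(\rho)\le P(2\rho)\le d^CP(\rho)$. For $\lambda>1$,

$$\frac{P(\rho)}\rho-\frac{P(\rho/\lambda)}{\rho/\lambda}=\int_{\rho/\lambda}^\rho\frac{D(s)}{s^2}\,ds\le\frac{\lambda D(\rho)}\rho .$$

Equation (7) gives $d\ln K_\theta/d\ln\rho_\theta\ge2$. By Eq. (B8), $P(\rho/\lambda)\le d^C\lambda^{-2}P(\rho)$ when $\lambda$ is a fixed power of $d$. Choosing that power large enough, we get $D\ge P/(2\lambda)$.

Thus $\ln D=\ln K_\theta+O(\ln d)$. By Eq. (A4), $(Z_v-1)^2=B_2D$, which completes the proof of Eq. (9).

### 5. Densities below the threshold

The angular average of $e^{i\mathbf q\cdot\mathbf r}$ is $\Gamma(\nu)(2/qr)^{\nu-1}J_{\nu-1}(qr)$. The Cauchy–Schwarz inequality therefore gives

$$u(\nu x)^2\le\frac{d^2}{8A}\,j(x)^2x^{2-d}\|u\|^2,\qquad j(x)=\max_{0\le s\le\nu x}|J_{\nu-1}(s)|\le1 .\tag{B9}$$

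Fix $x_1$ with $(\widehat\rho/\widehat\rho_0)^2<x_1<1$. Then $j(x_1)$ is exponentially small in $d$ [17], and Eq. (B9) has two consequences:

- The region $x<x_1$ carries an exponentially small fraction of $\|u\|^2$.
- If $\|u\|\le3\rho V^{1/2}$, then $|u|$ is exponentially small for $x\ge x_1$, because $\rho^2V/A\sim\pi(\widehat\rho/\widehat\rho_0)^{2d}$.

On that ball in $\mathcal U$, with an exponentially small $\delta$,

$$\mathcal F_\rho[u]\le\rho V^{1/2}\|u\|-\tfrac12(1-\delta)\|u\|^2 .$$

The right side is negative on the boundary of the ball. By concavity and $\mathcal F_\rho[0]=0$, the functional is negative outside it as well. Hence $P\le B_2\rho^2/(1-\delta)$.

For the opposite bound take $\check u=\rho$ on $\mathcal B$. Then $u=\rho V\Lambda$, where

$$\Lambda(q)=\Gamma(\nu+1)(2/q)^\nu J_\nu(q).$$

This $u$ is positive for $x\le1$ and exponentially small for $x\ge1$. Therefore $\psi(u)\le(1+\delta)u^2/2$ everywhere, and $P\ge(1-\delta)B_2\rho^2$.

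These bounds are uniform in a neighborhood of $\widehat\rho$. By convexity, difference quotients with step $\rho\sqrt\delta$ give $P'=2B_2\rho\,[1+O(\sqrt\delta)]$. Equation (A4) then gives $g_c=1+O(\sqrt\delta)$, which proves Eq. (8).

## Appendix C: Proof of Result 2

### 1. Reformulation and estimates

For complex radial functions $f$ on $\mathcal B$ write

$$\langle f\rangle=V^{-1}\int_{\mathcal B}f,\qquad \|f\|_V^2=\langle|f|^2\rangle,\qquad \Pi f=f-\langle f\rangle .$$

Capital letters denote the transforms $F(q)=\langle f\cos(\mathbf q\cdot\mathbf r)\rangle$. The constant function 1 has transform $\Lambda$.

Put $z=-\rho V$ and $\rho c=t\varphi/V$ with $\langle\varphi\rangle=1$, so that $t=1-\chi^{-1}$. Equation (2) becomes

$$\varphi=1-t\,\Pi N(t,\varphi),\qquad z=t+t^2\langle N(t,\varphi)\rangle,\tag{C1}$$

where $N$ is defined by

$$\langle fN\rangle=V\int_q\frac{F\,\Phi^2}{1-t\Phi}.\tag{C2}$$

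Let $\kappa=(3/4)^{d/2}$ and $y=\min\{1,q^2/(d+2)\}$. We need three estimates. Until Sec. C.3, constants are independent of $d$.

(i) Beckner's inequality [18] states that

$$\Big(\int_q|\widetilde f|^{p'}\Big)^{1/p'}\le\big(p^{1/p}/p'^{1/p'}\big)^{d/2}\|f\|_{L^p}$$

for $1<p\le2$ and $1/p+1/p'=1$. Taking $p=3/2$ and $p=4/3$, and using Hölder's inequality,

$$V\int_q|F_1F_2F_3|\le\kappa\prod_{i=1}^3\|f_i\|_V,\qquad V\int_q\Lambda^4\le(16/27)^{d/2}.\tag{C3}$$

(ii) For fixed $j$ and large $d$,

$$V\int_{q:\,y<1}y^{-j}=\frac d{d-2j}\,\frac{[(d+2)/4]^{d/2}}{\Gamma(1+d/2)^2}.\tag{C4}$$

This decays faster than any exponential in $d$.

(iii) Up to the first zero of $J_\nu$, which exceeds $\nu$, the product formula [17] gives $0\le\Lambda\le e^{-q^2/[2(d+2)]}$. For $q\ge\nu$ we have $|\Lambda|\le\Gamma(\nu+1)(2/\nu)^\nu$. So for large $d$,

$$-\tfrac12\le\Lambda\le1-y/3 .$$

If $\langle f\rangle=0$, we may replace the cosine in $F$ by $\cos-1$. Using $\langle(\mathbf q\cdot\mathbf r)^4\rangle=3q^4/[(d+2)(d+4)]$, we find

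$$|F|\le2y\|f\|_V .\tag{C5}$$

Now let $t$ lie in

$$\mathcal D=\{|t|<3/2,\ |\arg(t-1)|>\pi/4\}.$$

For $|\Lambda|\le\frac12$ we have $|1-t\Lambda|\ge\frac14$. For $\Lambda\ge\frac12$ write $1-t\Lambda=(1-\Lambda)+\Lambda(1-t)$, where the two terms form an angle smaller than $3\pi/4$. Together with Eq. (C5), this gives absolute constants $c_1,c_2>0$ such that

$$|1-t\Phi|\ge c_1(|1-t|+y)\qquad\text{whenever }\langle\varphi\rangle=1,\ \|\varphi-1\|_V\le c_2 .\tag{C6}$$

### 2. Analytic continuation

Equation (C2) and its first derivatives with respect to $t$ and $\varphi$ each contain at least three transforms in the numerator. Use Eq. (C3) where $y=1$, and Eqs. (C4) and (C6) where $y<1$. This shows that $N$, $\partial_tN$ and $\partial_\varphi N$ are $O(\kappa)$ in norm.

For large $d$, the first equation in (C1) is therefore a contraction. Its solution $\varphi(t)$ is analytic in $\mathcal D$, with $\varphi-1$ and $\varphi'$ of order $\kappa$. Writing $z(t)=t+E(t)$, both $E$ and $E'$ are $O(\kappa)$.

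Any two points of $\mathcal D$ can be joined within $\mathcal D$ by a path of length comparable to their distance. Thus $E$ has Lipschitz constant $O(\kappa)$, $z(t)$ is injective, and $\varphi$ and $z$ extend continuously to $t=1$. They are real for real $t$.

Set $z_s=z(1)$. Replacing $\varphi$ by 1 in Eq. (C1) costs $O(\kappa^2)$, so

$$z_s=1+V\int_q\frac{\Lambda^3}{1-\Lambda}+O(\kappa^2)=1+\frac{3B_3}{4B_2^2}+O\big((16/27)^{d/2}\big).\tag{C7}$$

Here we used $B_3=(V^3/3)\int_q\Lambda^3$ and Eqs. (C3) and (C4).

Next consider

$$\Delta=\{|z|<5/4,\ |\arg(z-z_s)|>\pi/3\}.$$

For $z\in\Delta$, the closed disk of radius $|z-z_s|/20$ centered at $z-z_s+1$ lies in $\mathcal D$. The map $t\mapsto z-E(t)$ is a contraction of that disk into itself. Hence the inverse $t(z)$ is analytic in $\Delta$, with $t(0)=0$ and $t'=1+O(\kappa)$. For small real $z<0$ it gives the physical solution.

The domain $\Delta$ is star-shaped about the origin, and Eq. (5) continues to it as

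$$g_c^2=\frac2z\,t(z)-\frac2{z^2}\int_0^zt(s)\,ds=\frac2{z^2}\int_0^zs\,t'(s)\,ds=1+O(\kappa).\tag{C8}$$

So $g_c$ is also analytic in $\Delta$.

### 3. The singularity

Now fix a large $d$ and let $t\to1$ in $\mathcal D$. Put $\ell=\lceil d/2\rceil$ and $\alpha=\ell+1-d/2$, so that $\alpha$ is 1 or $3/2$. Define

$$I_j=1+\int_{q:\,y<1}(|1-t|+y)^{-j}.$$

Then $I_j$ is bounded for $j<\ell$, and $I_\ell=o(|1-t|^{-\alpha})$.

Differentiate $N$ a total of $i$ times in $t$, and any number of times in directions of zero mean. By Eqs. (C5) and (C6), differentiation in such a direction does not worsen the singularity of the integrand. The result therefore has norm $O(I_{i+1})$. After applying $\Pi$, the test function in Eq. (C2) can be taken to have zero mean. It supplies a further factor $y$, and the norm becomes $O(I_i)$.

Now differentiate the first equation in (C1) repeatedly, inverting $1+t\Pi\partial_\varphi N$ at each step. By induction, $\varphi^{(j)}=O(1)$ for $j<\ell$, and $\varphi^{(\ell)}=O(I_\ell)$. The second equation then gives $z^{(j)}=O(1)$ for $j\le\ell-2$, $z^{(\ell-1)}=O(I_\ell)$, and

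$$z^{(\ell)}=\ell!\,t^2V\int_q\frac{\Lambda\,\Phi^{\ell+2}}{(1-t\Phi)^{\ell+1}}+O(I_\ell).$$

For small $q$ we have $\Phi=1-m(t)q^2+O(q^4)$, with $m(t)\to m(1)>0$. Rescale $q$ by $|1-t|^{1/2}$ and apply dominated convergence, using Eq. (C6). This gives, uniformly in $\mathcal D$,

$$z^{(\ell)}\sim\ell!\,V\int_q[1-t+m(1)q^2]^{-\ell-1}=C(1-t)^{-\alpha},\qquad C>0 .$$

The derivative $t^{(\ell)}(z)$ equals $-z^{(\ell)}/(z')^{\ell+1}$ plus terms containing only lower derivatives of $z$. For $\ell\ge4$, each of these terms contains $z^{(\ell-1)}$ at most once. Since $z'(1)>0$, Eq. (C8) and the last formula give, as $z\to z_s$ in $\Delta$,

$$t^{(\ell)}(z)\sim-C'(1-z/z_s)^{-\alpha},\qquad g_c^{(\ell)}(z)\sim\frac{t^{(\ell)}(z)}{z_sg_s},\qquad C'>0.\tag{C9}$$

### 4. The coefficients

We use the transfer theorem of Flajolet and Odlyzko [19]. If a function is analytic in a domain of the form $\Delta$ and is asymptotic there to $(1-z/z_s)^{-\alpha}$, with $\alpha>0$, then its $n$th Taylor coefficient is asymptotic to $n^{\alpha-1}z_s^{-n}/\Gamma(\alpha)$.

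Let $t_n$ and $g_n$ be the Taylor coefficients of $t(z)$ and $g_c(z)$. Applying the theorem to Eq. (C9) and integrating $\ell$ times,

$$t_n\sim-C''n^{-d/2}z_s^{-n},\qquad g_n\sim\frac{t_n}{z_sg_s},\qquad C''>0 .$$

Since $z=-2^d\eta$ and $\chi^{-1}=1-t$, Eq. (3) gives

$$nb_n^{(c)}=-(-2^d)^{n-1}t_{n-1},\qquad b_n^{(v)}=2^{d-1}(-2^d)^{n-2}g_{n-2}.$$

This proves Eq. (11) with $\eta_{\rm conv}=2^{-d}z_s$, and Eq. (10) follows from Eq. (C7). The domain $\Delta$ contains the whole circle $|z|=z_s$ except the point $z_s$. At that point $t=1$, so $\chi^{-1}=0$. This completes the proof.
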